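# $L$-Packets of Supercuspidal mod-$p$ Representations of $\mathrm{SL}_2(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonarchimedean local field of residual characteristic $p$, and let $D\neq\mathbb Q_p$ be a central division $F$-algebra of degree $d$. We study the restriction to $\mathrm{SL}_2(D)$ of irreducible admissible supercuspidal mod-$p$ representations of $\mathrm{GL}_2(D)$. If $F$ has characteristic $p$, or if $p\nmid 2d$, we prove that every semisimple decomposition allowed by Clifford theory occurs. We determine the possible multiplicities for every $D$, and show that mod-$p$ $L$-packets can be arbitrarily large, already for $\mathrm{SL}_2(\mathbb F_2((\varpi)))$.

**Contents.** 1. Introduction · 2. Notation · 3. Finitely Presented Representations · 4. Principal Series · 5. Hecke Algebras · 6. Supercuspidal Representations

## 1. Introduction

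The irreducible representations of $\mathrm{SL}_2(F)$ are usually reached by restriction from $\mathrm{GL}_2(F)$, and the constituents of one restriction form an *$L$-packet*. For complex coefficients this goes back to Labesse and Langlands ([LL]). Henniart and Vignéras ([HV]) have treated every $F$ and every algebraically closed coefficient field of characteristic different from $p$. The restriction is then multiplicity free, and a packet has $1$, $2$ or $4$ elements.

Much less is known in characteristic $p$. Abdellatif ([Ab]) showed that nonsupercuspidal representations stay irreducible. Using Breuil's classification ([Br]), she also showed that a supercuspidal representation of $\mathrm{GL}_2(\mathbb Q_p)$ splits into two pieces. Each piece is fixed by the units of $\mathbb Q_p$, and Kozioł ([Ko]) used this, together with the vanishing of an obstruction in $H^2$, to obtain the packets of $\mathrm U(1,1)$. For $F\ne\mathbb Q_p$ there is no classification, although many supercuspidal representations have been constructed ([Pa], [BP], [She], [HKV]; see [Ly] for $\mathrm{GL}_2(D)$). To our knowledge, the possible shapes of their $L$-packets have not been determined.

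Let $C$ be an algebraically closed field of characteristic $p$, and $\pi$ an irreducible admissible $C$-representation of $\mathrm{GL}_2(D)$. Suppose that $\pi|_{\mathrm{SL}_2(D)}$ has an irreducible subrepresentation $\tau$. This is automatic if $F$ has characteristic $0$ or $p\nmid 2d$. The restriction is then semisimple of finite length ([HV], Section 2).

The group $\mathrm{GL}_2(D)$ acts on the class of $\tau$ through $A=F^\times/(F^\times)^{2d}$, with an open stabilizer $S$. Commutators of intertwining operators define a continuous alternating form $\omega:S\times S\to C^\times$, which is the obstruction to extending $\tau$ to its stabilizer. We have
$$\pi|_{\mathrm{SL}_2(D)}\cong\bigoplus_{g\in A/S}(\tau^g)^{\oplus m},\qquad m^2=[S:\operatorname{rad}\omega].$$
We call $(S,\omega)$ the *type* of $\pi$. For $D=\mathbb Q_p$ with $p$ odd there are six pairs $(S,\omega)$, and by the results above only two are types of supercuspidal representations. Our main result says that this is exceptional.

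**Theorem (Theorem 6.4).** *Suppose $D\neq\mathbb Q_p$, and that $F$ has characteristic $p$ or $p\nmid2d$. Then every pair $(S,\omega)$ is the type of an irreducible admissible supercuspidal representation of $\mathrm{GL}_2(D)$.*

In the remaining case, where $F$ has characteristic $0$ and $p\mid 2d$, we obtain every pair for which $S$ contains an explicit subgroup $A_0$ of principal units. This is enough to show, for all $D\ne\mathbb Q_p$, that the multiplicities $m$ are exactly the divisors of $\gcd(2d,q-1)$, where $q$ is the size of the residue field of $F$. If $F$ has characteristic $2$, then $\mathrm{SL}_2(F)$ has supercuspidal packets of size $2^n$ for every $n$ (Corollary 6.5).

We begin in Section 3 by showing that supersingular representations are never finitely presented. For irreducible representations of $\mathrm{GL}_2(F)$ this is due to Hu, Schraen and Wu ([Hu], [Sc], [Wu]). We give a uniform proof for the groups we need.

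In Section 4 we produce a large supply of principal series as subquotients of compactly induced weights. They come from the first cohomology of the unipotent radical. Related extra invariants in universal modules were found by Hendel ([Hen]), and diagrams of deeper level appear in work of Le–Singh and Huang on nonadmissible representations ([LS], [Hua]). In Section 5 we place finite pieces of these subquotients inside admissible representations, using the method of Paškūnas and Breuil–Paškūnas of gluing injective modules.

In the final section we choose the gluing generically. Since there are relations arbitrarily far out in the tree, and their values can be changed at will, no unwanted intertwining operator survives.

**Remark on Terminology.** An irreducible admissible representation is *supercuspidal* if it is not a subquotient of a principal series. We use *supersingular* for a condition on Hecke modules (Definition 5.2) that makes sense for any smooth representation.

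## 2. Notation

Let $\mathfrak p_F$ be the maximal ideal of $F$, $\varpi$ a uniformizer, and $q=p^f$ the size of the residue field. In characteristic $0$, let $e$ be the ramification index. Let $\mathfrak o,\mathfrak p,\varpi_D,k_D$ be the ring of integers, maximal ideal, a uniformizer and the residue field of $D$. **We assume throughout that $D\ne\mathbb Q_p$.**

Put $G=\mathrm{GL}_2(D)/F^\times$, and let $\nu:G\to A$ be the reduced norm. For a closed subgroup $S\subset A$, put $G_S=\nu^{-1}(S)$. The kernel $G'$ of $\nu$ is the image of $\mathrm{SL}_2(D)$. The letter $H$ always denotes a group $G_S$.

If $F$ has characteristic $p$, put $A_0=1$. Otherwise let $A_0\subset A$ be the image of $1+\mathfrak p_F^{e-1}$ if $p=2$, $d=1$ and $e\ge3$, and the image of $1+\mathfrak p_F$ in all other cases. Thus $A_0=1$ whenever $p\nmid 2d$.

Let $T$ be the diagonal subgroup, and $U\cong D$ and $\bar U$ the upper and lower unipotent subgroups. Let $T^0$ be the maximal compact subgroup of $T$, and $T^1$ the image of $\operatorname{diag}(1+\mathfrak p,1+\mathfrak p)$. A subscript $H$ denotes intersection with $H$. Put
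$$t=\operatorname{diag}(\varpi,\varpi^{-1}),\qquad U_0=\mathfrak o,\qquad U_n=t^nU_0t^{-n},\qquad Q=[U_0:U_1].$$
The element $t\in G'$ is central in $T$, and $T_H/t^{\mathbb Z}$ is compact.

Let $x_0,x_1$ be the vertices of the Bruhat–Tits tree given by $\mathfrak o\oplus\mathfrak o$ and $\mathfrak o\oplus\mathfrak p$. We call $\Gamma=G_B$ *small* if $B\subset\nu(T^1)$. Every $H$ contains a small group with finite index.

A small group is the amalgam $K_0*_IK_1$ of its stabilizers of $x_0$ and $x_1$. Let $I^1$ be the pro-$p$ Sylow subgroup of $I$. The group $\Lambda=I/I^1$ is abelian of order prime to $p$. Every coset of $\Gamma$ in $G$ has a representative in $T^0\cup T^0w$, where $w=\left(\begin{smallmatrix}0&1\\ \varpi_D&0\end{smallmatrix}\right)$. Such elements normalize $I$ and $I^1$. Those in $T^0$ fix $x_0$ and $x_1$, and the others exchange them.

Fix a finite field $k\subset C$ containing $k_D$ and all $2d|k_D^\times|$-th roots of unity of $C$. Unless we say otherwise, representations are smooth and over $k$. A *weight* is an irreducible representation $\sigma$ of $K_0$ or $K_1$. Its $I^1$-invariants form a line $kv_\sigma$. We write $r^g=grg^{-1}$, and call a linear map $\theta$ *$g$-semilinear* if $\theta(rv)=r^g\theta(v)$.

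## 3. Finitely Presented Representations

### 3.1. Relations

A representation is *finitely presented* if it is the quotient of a finite sum of representations $\operatorname{c-ind}_N1$, with $N$ compact open, by a finitely generated subrepresentation. This property is stable under extensions and cokernels, and can be tested on an open subgroup of finite index. A surjection from a finitely generated onto a finitely presented representation has finitely generated kernel.

Let $\widetilde\Gamma=\widetilde K_0*_J\widetilde K_1$ be an amalgam of profinite groups along a proper open subgroup. It acts on a tree. We denote the ends of the base edge by $x_0,x_1$ and its midpoint by $x_{1/2}$. Let $X$ be generated by a finite-dimensional $J$-stable subspace $V$, and let
$$\operatorname{ev}:\widetilde X=\operatorname{c-ind}_J^{\widetilde\Gamma}V\longrightarrow X$$
be the natural map. The space $\widetilde X$ is the direct sum of one translate of $V$ for each edge.

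A *ball* $\mathcal B(x,r)$ has a vertex as centre and integer radius, or a midpoint as centre and half-integer radius. Let $\widetilde X(\mathcal B)$ be the sum of the summands indexed by the edges of $\mathcal B$, and put
$$R(\mathcal B)=\widetilde X(\mathcal B)\cap\ker(\operatorname{ev}),\qquad Z(\mathcal B)=R(\mathcal B)\Big/\sum_{\mathcal B'\subsetneq\mathcal B}R(\mathcal B').$$
If $X$ is not finitely presented, then $Z(\mathcal B)\ne0$ for balls of arbitrarily large radius.

Part (a) of the next lemma is a form of Shotton's coherence theorem ([Sho]).

**Lemma 3.1.** *Let $X$ be a finitely presented representation of $H$.*

*(a) Every finitely generated subrepresentation of $X$ is finitely presented.*

*(b) There are finite-dimensional $U_0$-stable subspaces $M_0\subset M_1$ with $tM_0\subset M_1$, where $M_0$ may be chosen to contain any given finite set, with the following properties. Put $M_n=\sum_{j<n}U_0t^jM_1$ for $n\ge1$, and $M=\bigcup M_n$. Then $X=\bigcup t^{-n}M$, and the natural sequences*
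$$0\to\bigoplus_{n\ge1}\operatorname{Ind}_{U_n}^{U_0}t^nM_0\to\bigoplus_{n\ge0}\operatorname{Ind}_{U_n}^{U_0}t^nM_1\to M\to0,\tag{1}$$
$$0\to\operatorname{Ind}_{U_n}^{U_0}t^nM_0\to M_n\oplus\operatorname{Ind}_{U_n}^{U_0}t^nM\to M\to0\tag{2}$$
*are exact.*

*Proof.* We may assume that $H$ is small. Take $r$ so large that the spaces $R(\mathcal B(x,r))$, with $x$ a vertex, span $\ker(\operatorname{ev})$. Put $V_x=\operatorname{ev}\widetilde X(\mathcal B(x,r))$ for a vertex $x$, and $V_y=\operatorname{ev}\widetilde X(\mathcal B(y,r-\frac12))$ for a midpoint $y$.

The vertices $x$ such that $\mathcal B(x,r)$ contains a given edge form a subtree. It follows that the cokernel of the boundary map $\bigoplus V_y\to\bigoplus V_x$ is $X$. The transition maps are injective, so by looking at extremal vertices we see that
$$0\to\bigoplus V_y\to\bigoplus V_x\to\sum V_x\to0$$
is exact when the sums run over any subtree.

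(a) Let $Y\subset X$ be finitely generated, and enlarge $r$ so that $V_{x_0}$ contains its generators. The system of spaces $V_x/(V_x\cap Y)$ and $V_y/(V_y\cap Y)$ has injective transition maps, so its first homology vanishes. Hence $Y$ is the cokernel of $\bigoplus(V_y\cap Y)\to\bigoplus(V_x\cap Y)$.

(b) Consider the half-tree rooted at $x_0$ which does not contain $x_1$. Let $M_0=V_{x_0}$, and let $M_1$ be the sum of the $V_x$ over its vertices of depth at most $2d$. The half-tree is the union of the translates of this finite piece by the elements $ut^n$ with $u\in U_0$, glued at the vertices $ut^nx_0$. Both sequences are Mayer–Vietoris sequences. $\square$

### 3.2. Cohomology of the Unipotent Radical

For a representation $X$ of $H$, put
$$\mathcal L^i(X)=\varinjlim_N H^i(N,X),$$
where $N$ runs over the compact open subgroups of $U$ and the maps are corestrictions. These form a $\delta$-functor to smooth $T_H$-modules. They are variants of the derived Jacquet functors of [Hey]. Equivalently, $\mathcal L^i(X)=H^i(U_0,X)[\Phi^{-1}]$, where $\Phi=\operatorname{cor}_{U_1}^{U_0}\circ\, t$, and $t$ acts as $\Phi$. A $T_H$-module is called *torsion-free* if it is so over $k[t^{\pm1}]$.

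The hypothesis $D\neq\mathbb Q_p$ says exactly that $QU_0\subset pU_1$. Since the transfer $U_0\to U_1$ is multiplication by $Q$, we obtain
$$\operatorname{cor}:H^1(U_{n+1},W)\to H^1(U_n,W)\ \text{ is zero if $U_n$ acts trivially on $W$.}\tag{3}$$

By Shapiro's lemma, the $U_0$-cohomology groups of the first two terms of (1) are the free $k[\Phi]$-modules on $H^i(U_0,M_0)$ and $H^i(U_0,M_1)$. The map between them is
$$\Phi^n\otimes b\longmapsto\Phi^{n+1}\otimes b-\Phi^n\otimes\Phi b.\tag{4}$$

**Proposition 3.2.** *If $X$ is finitely presented and infinite-dimensional, then $\mathcal L^0(X)\neq0$.*

*Proof.* Suppose not, so that $\Phi$ is locally nilpotent on $M^{U_0}$. In the cohomology sequence of (1), the connecting map sends $M^{U_0}$ to a free $k[\Phi]$-module, so it is zero. Thus $M^{U_0}$ is finitely generated over $k[\Phi]$. It is therefore finite-dimensional, and killed by some $\Phi^a$ with $a\ge1$.

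Choose $c\geq1$ such that $U_c$ fixes $M_1$. We have $M_1\ne M_0$, since otherwise $X=M_0$. So (1) gives $\dim M_n\ge Q^{n-1}$. As $U_{n+c}$ fixes $M_n$, the numbers $\delta_n=Q^{-n}\dim M^{U_n}$ satisfy $\delta_n\ge Q^{-c-1}$ for $n>c$.

The module $M^{U_{n+b}}$ embeds in a free $k[U_n/U_{n+b}]$-module of rank $\dim M^{U_n}$. If the trace $\operatorname{tr}_{U_n/U_{n+b}}$ kills it, then it lies in the radical, and $\delta_{n+b}\le(1-Q^{-b})\delta_n$. Hence, for each $b$, this trace is nonzero for some $n\ge1$.

Put $M^{[n]}=\operatorname{Ind}_{U_n}^{U_0}t^nM$. We claim:

$(*)$ if $l\ge n+c$ and $x\in M^{U_{l+2}}$, then $\operatorname{tr}_{U_l/U_{l+2}}x$ lifts to a $U_l$-invariant vector of $M^{[n]}$.

Indeed, $U_l$ acts trivially on $M_n$ and on the first term of (2). By (3), the vector $\operatorname{tr}_{U_{l+1}/U_{l+2}}x$ lifts to a $U_{l+1}$-invariant vector of $M_n\oplus M^{[n]}$. One more trace kills the component in $M_n$. This proves $(*)$.

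Let $b=a+c+2$. Choose $n\ge1$ such that $\operatorname{tr}_{U_n/U_{n+b+2}}$ is nonzero on $M^{U_{n+b+2}}$. By $(*)$, the map $\operatorname{tr}_{U_n/U_{n+b}}$ is nonzero on $(M^{[n]})^{U_{n+b}}$. As a $U_n$-module, $M^{[n]}$ is a sum of copies of $t^nM$. So there is $x\in M^{U_b}$ with $\operatorname{tr}_{U_0/U_b}x\ne0$.

By $(*)$ with $n=a$ and $l=a+c$, this nonzero vector lifts to $(M^{[a]})^{U_0}$. But the image of that space in $M$ is $\Phi^aM^{U_0}=0$. $\square$

## 4. Principal Series

### 4.1. Lattices

For a finitely generated $T_H$-module $\mathcal E$, let $\mathrm{PS}(\mathcal E)=\operatorname{Ind}_{T_H\bar U}^H\mathcal E$. Let $s$ be the automorphism of $\mathrm{PS}(\mathcal E)$ given by the action of $t$ on $\mathcal E$. The functions supported on the big cell form the subspace $C_c^\infty(U,\mathcal E)$, and $U$ acts trivially on the quotient. By (3),
$$\mathcal L^0(\mathrm{PS}(\mathcal E))=\mathcal E,\qquad \mathcal L^1(\mathrm{PS}(\mathcal E))=0,\tag{5}$$
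where $y\in\mathcal E$ is represented by the function $y1_N$ for any $N$.

Finite-dimensional representations are fixed by $U$ and $\bar U$. A function fixed by both is determined by its value at $1$, which is fixed by $t$. So $\mathrm{PS}(\mathcal E)$ has a largest finite-dimensional subrepresentation, which is zero if $\mathcal E$ is torsion-free.

A *lattice* is a finitely generated subrepresentation $Y\subset\mathrm{PS}(\mathcal E)$ with $\mathcal L^0(Y)=\mathcal E$. A lattice contains $y1_N$ for $N$ large, and $s^{-n}t^n(y1_N)=y1_{t^nNt^{-n}}$. Hence $\sum_{n\in\mathbb Z}s^nY=\mathrm{PS}(\mathcal E)$.

For a $T_H^0$-module $E$, put $E^\sharp=\operatorname{c-ind}_{T_H^0}^{T_H}E$. If $K$ is the stabilizer in $H$ of $x_0$ or $x_1$, the Iwasawa decomposition and Shapiro's lemma give
$$\mathcal L^i(\operatorname{c-ind}_K^HL)=H^i(U\cap K,L)^\sharp.\tag{6}$$

**Lemma 4.1.** *Let $E$ be finite-dimensional and trivial on $T_H^1$. Let $K$ be the stabilizer of $x_0$, and $L_E\subset\mathrm{PS}(E^\sharp)$ the $K$-span of $E1_{U_0}$. Then $\operatorname{c-ind}_K^HL_E$ maps isomorphically onto a lattice $Y$ with $sY\subset Y$.*

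*Proof.* In a principal series of $\mathrm{SL}_2(k_D)$, the invariant function supported on the big cell generates an irreducible module of dimension greater than one, whose unipotent invariants form a line ([CL]). Hence $L_E^{U_0}=E1_{U_0}$.

By (6), the kernel of $\operatorname{c-ind}_K^H L_E\to\mathrm{PS}(E^\sharp)$ has $\mathcal L^0=0$. By Lemma 3.1 and Proposition 3.2, its finitely generated subrepresentations are finite-dimensional. So it is zero. Finally, $s(y1_{U_0})=\Phi(y1_{U_0})$. $\square$

**Lemma 4.2.** *Every finitely generated subrepresentation of $\mathrm{PS}(\mathcal E)$ is finitely presented.*

*Proof.* This property passes to subrepresentations and extensions. So we may assume that $T_H^1$ acts trivially on $\mathcal E$, and that $\mathcal E$ is torsion-free or finite-dimensional.

In the first case, $\mathcal E$ embeds in $\operatorname{Ind}_{T_H^1t^{\mathbb Z}}^{T_H}\mathcal E$, which has the form $E^\sharp$. By Lemma 4.1, $\mathrm{PS}(E^\sharp)$ is the increasing union of the finitely presented representations $s^{-n}Y$.

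In the second case, $\mathcal E$ is the cokernel of a map between two modules $E^\sharp/P(t)E^\sharp$, where $P$ is a polynomial with $P(0)\ne0$. We have $\mathrm{PS}(E^\sharp/P(t)E^\sharp)=Y/P(s)Y$, so $\mathrm{PS}(\mathcal E)$ is finitely presented. In both cases Lemma 3.1(a) applies. $\square$

The next result adapts Emerton's adjunction for ordinary parts ([Em]).

**Proposition 4.3.** *Let $X$ be a representation of $H$, and $\mathcal E\subset\mathcal L^0(X)$ a finitely generated submodule. There are a lattice $Y\subset\mathrm{PS}(\mathcal E)$ and a map $Y\to X$ with finite-dimensional kernel. This map is injective if $\mathcal E$ is torsion-free.*

*Proof.* Let $X^\infty=\prod_{j\ge0}X/\bigoplus_{j\ge0}X$. Represent $y\in\mathcal E$ by $x\in X^{U_m}$. For $N\subset U$ compact open, put
$$\beta(y1_N)=\big(\operatorname{tr}_{N/U_{m+j}}t^jx\big)_{j\gg0}\in X^\infty.$$
This does not depend on the representative. It defines a $T_HU$-equivariant map $\beta:C_c^\infty(U,\mathcal E)\to X^\infty$.

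Let $T'\subset T_H^1$ be a congruence subgroup fixing $x$, and $\bar N\subset\bar U$ a compact open subgroup normalized by $T'$. For $n$ large, $U_nT'\bar N$ is a group. It fixes $y1_{U_n}$. It also fixes almost all components of $\beta(y1_{U_n})$, because $\bar N$ fixes $t^jx$ for $j$ large.

Suppose that $g\in H$ and that both $\phi$ and $g\phi$ lie in $C_c^\infty(U,\mathcal E)$. Write $\phi=\sum u_i(y_i1_{U_n})$ with $n$ large. Then $gu_i=b_i\bar u_i$ with $b_i\in T_HU$, and with $\bar u_i$ in a compact subset of $\bar U$ independent of $n$. The $y_i$ lie in a fixed finite set. By the previous paragraph, $\beta(g\phi)=g\beta(\phi)$. The translates of the big cell cover $\mathbb P^1(D)$, so by partitioning supports $\beta$ extends to an $H$-map $\mathrm{PS}(\mathcal E)\to X^\infty$.

Let $y_1,\dots,y_r$ generate $\mathcal E$, and let $Y$ be the lattice generated by the $y_i1_{U_n}$ for $n$ large. By Lemma 4.2, it is defined by invariance of these generators under a group $U_nT'\bar N$ and finitely many further relations. Hence the $j$-th components of $\beta$ define an $H$-map $Y\to X$ for $j$ large.

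On $\mathcal L^0$ this map is $t^j$ times the inclusion, so its kernel has $\mathcal L^0=0$. By Lemma 4.2 and Proposition 3.2, the kernel is a union of finite-dimensional subrepresentations. The result follows. $\square$

### 4.2. Subquotients of Compact Inductions

Let $K$ be the stabilizer in $H$ of $x_0$ or $x_1$, and let $\sigma$ be a nonzero finite-dimensional representation of $K$. Let $\mathcal S$ be the class of subquotients of direct sums of copies of $\operatorname{c-ind}_K^H\sigma$. Let $\mathcal C$ be the class of finite-dimensional $T_H^0$-modules $E$ with $\mathrm{PS}(E^\sharp)\in\mathcal S$. It is closed under subquotients and finite sums.

**Lemma 4.4.** *The class $\mathcal C$ contains a nonzero module. If $E\in\mathcal C$, $Y\subset\mathrm{PS}(E^\sharp)$ is a lattice, $E'$ is finite-dimensional, and $E'^\sharp$ is a subquotient of $\mathcal L^1(Y)$, then $E'\in\mathcal C$.*

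*Proof.* Suppose that $E'^\sharp$ is a quotient of a finitely generated module $\mathcal E\subset\mathcal L^0(X)$, with $X\in\mathcal S$. Multiplying $\mathcal E$ by a nonzero polynomial in $t$, we may assume that it is torsion-free. By Proposition 4.3, $\mathcal S$ contains a lattice in $\mathrm{PS}(\mathcal E)$. It therefore contains $\mathrm{PS}(\mathcal E)$, so $E'\in\mathcal C$.

For the first claim, take $X=\operatorname{c-ind}_K^H\sigma$ and use (6). For the second, take $X=\mathrm{PS}(E^\sharp)/Y$. By (5), $\mathcal L^0(X)$ surjects onto $\mathcal L^1(Y)$. $\square$

**Lemma 4.5.** *Let $F$ have characteristic $p$. If $E\in\mathcal C$, then $E\otimes\operatorname{Hom}(U_0/U_m,k)\in\mathcal C$ for all $m$.*

*Proof.* Let $Y$ be the lattice generated by $E1_{U_0}$. A continuous homomorphism $\xi:U_0\to E$ gives a cocycle $u\mapsto\xi(u)1_{U_0}$, and we obtain a map
$$\kappa:\operatorname{Hom}(U_0,E)^\sharp\longrightarrow\mathcal L^1(Y).$$
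We will show that $\ker\kappa\subset\operatorname{Hom}(U_0/U_{c_1},E)^\sharp$ for some $c_1$. This suffices, by Lemma 4.4: the group $U$ is an $\mathbb F_p$-vector space, so $\operatorname{Hom}(U_{c_1}/U_{c_1+m},E)^\sharp$ is then a subquotient of $\mathcal L^1(Y)$.

Let $\vartheta$ be a generator of $T_H/T_H^0$ which contracts $U$, with $t\in\vartheta^aT_H^0$. Then $E^\sharp=\bigoplus t^i\vartheta^jE$, with $i\in\mathbb Z$ and $0\le j<a$. Apply Lemma 3.1(b) to $Y$, with $M_0$ containing the spaces $\vartheta^j(E1_{U_0})$. Let $U_c$ fix $M_1$, with $c\ge1$.

A class $h\in H^1(U_0,M_1)$ restricts to a homomorphism $U_c\to M_1^{U_0}$, since $U$ is abelian. Let $h^\flat$ be its composite with $M_1^{U_0}\to\mathcal L^0(Y)=E^\sharp$. We use the same notation for $b\in H^1(U_0,M_0)$. Then
$$(\Phi b)^\flat(u)=t\,b^\flat(t^{-1}ut)\qquad(u\in U_{c+1}).$$

Let $\sum t^i\vartheta^j\otimes\xi_{ij}$ lie in $\ker\kappa$. Let $h_i\in H^1(U_0,M_1)$ be the sum over $j$ of the corestrictions of the $\vartheta^j$-translates of the classes of the $\xi_{ij}$. Thus
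$$h_i^\flat(u)=\sum_j\vartheta^j\xi_{ij}(\vartheta^{-j}u\vartheta^j).$$
After multiplying by a power of $t$, we may assume that only $i\ge0$ occur, and that $\sum\Phi^ih_i=0$ in $H^1(U_0,M)$. By (4), $h_i=b_{i-1}-\Phi b_i$ with $b_i\in H^1(U_0,M_0)$ and $b_{-1}=0$. For $u\in U_{l+1+c}$, a telescoping sum gives
$$\sum_{i\le l}t^ih_i^\flat(t^{-i}ut^i)=-t^{l+1}b_l^\flat(t^{-l-1}ut^{l+1}).$$

The image of $M_0^{U_0}$ in $E^\sharp$ is finite-dimensional. So there is $c'\ge 0$, depending only on $M_0$, such that the right side has no component in $t^i\vartheta^jE$ for $i\le l-c'$. Taking $l=i+c'$ shows that $\xi_{ij}$ vanishes on $U_{c+c'+1}$. $\square$

**Theorem 4.6.** *The class $\mathcal C$ contains every finite-dimensional module trivial on $T_H^1$. If $F$ has characteristic $p$, it contains every finite-dimensional module. If $F$ has characteristic $0$, it contains $\operatorname{Hom}(\mathfrak p/p\mathfrak o,k)$.*

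*Proof.* Let $\Xi$ be a faithful representation of a finite group $\Delta$. Every function on $\Delta$ is a polynomial in the matrix coefficients of $\Xi$, so $k[\Delta]$ is a quotient of a sum of tensor powers of $\Xi$. Moreover, $E\otimes k[\Delta]$ is free for every $\Delta$-module $E$. So a class of $\Delta$-modules which contains a nonzero module, and is closed under sums, subquotients and tensoring with $\Xi$, contains all finite-dimensional modules. Since $T^0$ acts faithfully on $U_0$, Lemma 4.5 settles the case of characteristic $p$.

Let $F$ have characteristic $0$, and let $E\in\mathcal C$ be trivial on $T_H^1$. By Lemmas 4.1 and 4.4 and by (6), $H^1(U_0,L_E)\in\mathcal C$. The subgroup $\mathfrak p\subset U_0$ acts trivially on $L_E$. Restricting the classes in $\operatorname{Hom}(U_0,E)$ to it gives
$$E\otimes\operatorname{Hom}(\mathfrak p/p\mathfrak o,k)\in\mathcal C.$$
So the last assertion follows from the first.

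Suppose $p\in\mathfrak p^2$. Then $E\otimes\operatorname{Hom}(\mathfrak p/\mathfrak p^2,k)\in\mathcal C$. The same argument at the vertex $\operatorname{diag}(\varpi_D,1)x_0$ gives $E\otimes\operatorname{Hom}(\mathfrak p^2/\mathfrak p^3,k)\in\mathcal C$. The group $T^0/T^1$ acts faithfully on $\mathfrak p/\mathfrak p^2\oplus\mathfrak p^2/\mathfrak p^3$, so we are done.

It remains to treat $D=F$ unramified over $\mathbb Q_p$, with $f\ge2$. The characters of $T_H^0/T_H^1$ are the powers of $\alpha:\operatorname{diag}(a,b)\mapsto\overline{a/b}$. It suffices to show that $\chi\in\mathcal C$ implies $\chi\alpha^{-p}\in\mathcal C$.

Write $\chi(\operatorname{diag}(a,a^{-1}))=\bar a^{\,r}$, with $1\le r\le q-1$ and base-$p$ digits $r_j$. Then $L_\chi$ is the tensor product of the Frobenius twists of the $\operatorname{Sym}^{r_j}$. We have $k[[U_0]]=k[[Y_0,\dots,Y_{f-1}]]$, where
$$Y_j=\sum_{a\in\mathbb F_q^\times}a^{-p^j}\begin{pmatrix}1&[a]\\0&1\end{pmatrix}.$$
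The element $Y_j$ has character $\alpha^{p^j}$ under the Teichmüller torus. Up to sign, it acts on $L_\chi$ as the raising operator of the $j$-th factor. Thus $L_\chi\cong\bigotimes_j k[Y_j]/(Y_j^{r_j+1})$. The Koszul complex shows that $\chi\alpha^{-(r_j+1)p^j}$ occurs in $H^1(U_0,L_\chi)$, so this character lies in $\mathcal C$ for each $j$.

If $r_1=0$, take $j=1$. If $r_0=p-1$, take $j=0$. Otherwise take $j=0$ first, which replaces $r$ by
$$r'=r-2(r_0+1)=(p-2-r_0)+p(r_1-1)+\cdots\ \ge0.$$
If $r'>0$, take $j=0$ again. The total exponent is $(r_0+1)+(p-1-r_0)=p$. If $r'=0$, then $r_0=p-2$ and the new exponent is represented by $q-1$. Taking $j=f-1$ multiplies by $\alpha^{-q}=\alpha^{-1}$, and the total is again $p$. $\square$

## 5. Hecke Algebras

In this section $\Gamma=G_B$ is small.

### 5.1. Supersingular Modules

We recall some standard facts ([CL], [Vi]). The space $X^{I^1}$ carries an action of $\Lambda$ and two Hecke operators $\mathrm T_0,\mathrm T_1$. Together, $\Lambda$ and $\mathrm T_i$ generate the finite Hecke algebra $\mathcal H_i$ of $K_i$. On $X^{I^1}$, the operator $\Phi$ is $(\mathrm T_0\mathrm T_1)^d$ up to an element of $\Lambda$.

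For a character $\chi$ of $\Lambda$, put $\varepsilon_i(\chi)=1$ if $\chi$ is trivial on the diagonal torus of the group $\mathrm{SL}_2(k_D)$ attached to $K_i$, and $\varepsilon_i(\chi)=0$ otherwise. The operator $\mathrm T_i$ permutes the $\Lambda$-eigenspaces, and preserves those with $\varepsilon_i=1$. On the $\chi$-eigenspace, $\mathrm T_i^2=-\varepsilon_i(\chi)\mathrm T_i$. Simple $\mathcal H_i$-modules are one-dimensional, and they correspond to weights by $\sigma\mapsto\sigma^{I^1}$.

Each $\chi$ has multiplicity $q^d+1$ in $C^\infty(K_i)^{I^1}$. If $\varepsilon_i(\chi)=1$, then $\mathrm T_i$ has the eigenvalue $0$ once on this eigenspace, and the eigenvalue $-1$ with multiplicity $q^d$. The latter come from $q^d$ direct summands of $C^\infty(K_i)$. These are injective envelopes of a twisted Steinberg weight, and each has one-dimensional $I^1$-invariants.

A one-dimensional Hecke module is *supersingular* unless $\varepsilon_0=\varepsilon_1=1$ and $\mathrm T_0=\mathrm T_1$. A finite-dimensional module is supersingular if it has a composition series made of these.

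Any nonzero module on which $\mathrm T_0\mathrm T_1$ is nilpotent contains a one-dimensional module. To find it, apply the two operators alternately to a $\Lambda$-eigenvector, and keep the last nonzero vector.

**Lemma 5.1.** *For a representation $X$ of $\Gamma$, the following are equivalent:*

*(a) $X$ has no nonzero finitely presented subrepresentation;*

*(b) $\mathcal L^0(X)=0$, and $X$ has no nonzero finite-dimensional subrepresentation;*

*(c) $X^{I^1}$ is a union of finite-dimensional supersingular modules.*

*Proof.* The equivalence of (a) and (b) follows from Propositions 3.2 and 4.3 and Lemma 4.2.

If $\mathcal L^0(X)\neq0$, it has a nonzero $T^1_\Gamma$-fixed vector. Let $x\in X^{U_0}$ represent it. By the Iwahori decomposition, $\Phi^jx$ is fixed by $I^1$ for $j$ large. So $\mathcal L^0(X)=0$ if and only if $\mathrm T_0\mathrm T_1$ is locally nilpotent on $X^{I^1}$.

In that case $X^{I^1}$ is locally finite with one-dimensional constituents. The only possible nonsupersingular constituents have $\varepsilon_0=\varepsilon_1=1$ and $\mathrm T_0=\mathrm T_1=0$. On such an eigenspace of $\Lambda$, the operator $(\mathrm T_0-\mathrm T_1)^2$ is central, and it equals $1$ on supersingular constituents. So a nonsupersingular constituent gives a nonsupersingular one-dimensional submodule. This line is stable under $K_0$ and $K_1$, hence under $\Gamma$. Conversely, a nonzero finite-dimensional subrepresentation contains such a line. $\square$

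**Definition 5.2.** We call $X$ *supersingular* if it satisfies these conditions. We call it *ample* if it is also admissible, is injective over $K_0$ and $K_1$, and contains every weight.

### 5.2. Injective Representations

**Proposition 5.3.** *Let $X$ be supersingular, and $V\subset X$ a finite-dimensional $I$-stable subspace. There are an ample representation $\Omega$ and an injection $V\to\Omega$ which extends to a $K_i$-map $k[K_i]V\to\Omega$ for $i=0,1$.*

*Proof.* Embed $V_i=k[K_i]V$ in $C^\infty(K_i)^{n_0}$, and let $E_i$ be the space of $I^1$-invariants of the latter. Put $\mathfrak m=E_0\oplus_{V^{I^1}}E_1$.

Choose a finite-dimensional supersingular submodule of $X^{I^1}$ containing both $V_i^{I^1}$. A composition series of it induces compatible flags on $V^{I^1}$ and on the $V_i^{I^1}$. Extend the latter flags to composition series of the $E_i$. This gives an ordered $\Lambda$-eigenbasis of $\mathfrak m$, containing bases of $V^{I^1}$, $E_0$ and $E_1$, in which $\mathrm T_i|_{E_i}$ is triangular.

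On each basis vector outside $E_i$, let $\mathrm T_i$ act by a scalar which makes the pair of diagonal entries supersingular. Then $\mathfrak m$ is a supersingular module. As an $\mathcal H_i$-module it is $E_i\oplus D_i$, with $D_i$ semisimple.

Call $\chi$ *special* if $\varepsilon_0(\chi)=\varepsilon_1(\chi)=1$. Take $n$ large and put $\Omega_i=C^\infty(K_i)^{n_0}\oplus\Omega_i'$. Here $\Omega_i'$ is obtained from $C^\infty(K_i)^n$ by deleting Steinberg summands, so that for each special $\chi$ both eigenvalues of $\mathrm T_i$ have multiplicity $n+n_0$ on the $\chi$-eigenspace of $\Omega_i^{I^1}$. Every weight occurs in the socle of $\Omega_i'$ with multiplicity tending to infinity with $n$. So we may embed $D_i$ in $(\Omega_i')^{I^1}$.

Put $R_i=\Omega_i^{I^1}/\mathfrak m$. Then $R_0\cong R_1$ as $\Lambda$-modules. For $n$ large, $\mathrm T_i$ has nonzero kernel on each eigenspace of $R_i$ with $\varepsilon_i=0$. We claim that some $\Lambda$-isomorphism $R_0\cong R_1$ yields a supersingular module.

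For special $\chi$, match the $0$-eigenspace of each operator with the $(-1)$-eigenspace of the other. The dimensions agree because $\mathfrak m$ is supersingular.

On the remaining part of $R_i$, choose a $\Lambda$-eigenbasis made of $\mathrm T_i$-eigenvectors and of pairs $(v,\mathrm T_iv)$ with $\mathrm T_i^2v=0$. Call $v$ an *$i$-source* and $\mathrm T_iv$ an *$i$-target*. Match the two bases, preserving characters. If $\mathrm T_0\mathrm T_1$ is not nilpotent, then applying the two operators alternately takes some basis vector around a cycle. As its characters are not special, each vector on the cycle is a target for one operator and a source for the other.

Choose a matching with the fewest vectors on cycles. Suppose that $v$ lies on a cycle, and is an $i$-target and a $j$-source, where $\{i,j\}=\{0,1\}$. Choose $v'$ of the same character which is not a $j$-source, and exchange the basis vectors of $R_j$ attached to $v$ and $v'$. One of the two new vectors is killed by both operators. The path leaving the other by $\mathrm T_j$ follows the old cycle until it reaches the first. So neither lies on a cycle, which contradicts minimality. This proves the claim.

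Lift this isomorphism to a $\Lambda$-isomorphism $\Omega_0^{I^1}\cong\Omega_1^{I^1}$ which is the identity on $\mathfrak m$. Together with the identity of $V$, it extends to an $I$-map $\Omega_0\to\Omega_1$. This map is bijective, because both sides are injective and it is bijective on socles. The resulting representation of $K_0*_IK_1$ is ample. $\square$

Elements of $\Gamma$ are products of elements of $K_0$ and $K_1$. So, by taking $V$ large, we may transport any finite collection of equalities and inequalities between vectors $\sum r_jv_j$, with $r_j\in k[\Gamma]$, from $X$ to $\Omega$.

**Lemma 5.4.** *If $X$ contains $Y=\operatorname{c-ind}_{K_0}^\Gamma\sigma$ for a weight $\sigma$, then $X$ has a supersingular quotient in which $Y$ has nonzero image.*

*Proof.* Choose a nonzero map from $Y$ to an ample representation, with kernel $N$. Let $N'\subset X$ be maximal with $N'\cap Y=N$. Every nonzero subrepresentation of $X/N'$ meets the supersingular representation $Y/N$. By Lemma 3.1(a), none is finitely presented. $\square$

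For a weight $\sigma$, let $\Omega_\sigma$ be the space of images of $v_\sigma$ under equivariant maps $\sigma\to\Omega$. For a character $\chi$ of $\Lambda$, let $L_\chi$ be the weight of Lemma 4.1.

**Proposition 5.5.** *Assume that $F$ has characteristic $p$, or that $B=A_0$. Let $\Sigma$ be a finite subset of $(T^0\cup T^0w)\smallsetminus\Gamma$. There is an ample $\Omega$ with the following properties.*

*(a) Some nonzero vector lies in $k[\Gamma]\Omega_\sigma$ for every weight $\sigma$.*

*(b) For every weight $\sigma$ and every $g\in\Sigma\cap T^0$, there are $v_j\in\Omega_\sigma$ and $r_j\in k[\Gamma]$ with $\sum r_jv_j=0$ and $\sum r_j^gv_j\ne0$.*

*(c) For every $\chi$, there is $v\in\Omega_{L_\chi}$ with $\Phi v\ne0$.*

*Proof.* By taking direct sums, we may treat the conditions one at a time. By Proposition 5.3, it suffices to realize each in some supersingular representation.

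(a) Fix $\chi$. By Theorem 4.6 and Lemma 4.1, for each $\sigma$ some quotient $X_\sigma$ of a sum of copies of $\operatorname{c-ind}\sigma$ contains $\operatorname{c-ind}L_\chi$. Identify these subrepresentations in $\bigoplus_\sigma X_\sigma$, and apply Lemma 5.4.

(c) In Lemma 4.1, the subrepresentation $sY\cong Y$ is generated by $\Phi v_{L_\chi}$. Apply Lemma 5.4 to $sY\subset Y$.

(b) Let $\sigma$ be a weight of $K_i$. If $g$ does not normalize the annihilator of $v_\sigma$ in $k[K_i]$, then any ample representation will do.

Otherwise put $H=\langle\Gamma,g\rangle$. The character of $T^0_\Gamma$ on $v_\sigma$ is fixed by $g$, so it extends to $T^0_H$. Let $\lambda$ be its value at $g$. The rule $g(rv_\sigma)=\lambda r^gv_\sigma$ extends $\sigma$ to the stabilizer of $x_i$ in $H$. So $\operatorname{c-ind}_{K_i}^\Gamma\sigma$ extends to $H$, and Theorem 4.6 applies to it.

We claim that some $E\in\mathcal C$ has a $T_\Gamma^0$-submodule $E_1$ which is not $g$-stable. If $F$ has characteristic $p$, or if $T^1\subset\Gamma$, take for $E_1$ the line through a basis vector of $E=k[T_H^0/T^0_\Gamma]$.

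The remaining case is $p=2$, $d=1$ and $e\ge3$. Take $E=\operatorname{Hom}(\mathfrak p/2\mathfrak o,k)$. Its dual is $(\mathfrak o/\mathfrak p^{e-1})\otimes k$, on which $T^0=\mathfrak o^\times$ acts by multiplication. The squares form a subring of $\mathfrak o/\mathfrak p^{e-1}$, and $T^0_\Gamma$ consists of the units mapping into it. This subring spans a $T_\Gamma^0$-submodule which is not $g$-stable. Its annihilator in $E$ proves the claim.

Write $\mathrm{PS}(E^\sharp)=X_2/X_1$ with $X_1\subset X_2\subset X$, where $X$ is a sum of copies of $\operatorname{c-ind}\sigma$. Let $N\subset X_2$ be the preimage of the $\Gamma$-subrepresentation $\mathrm{PS}(E_1^\sharp)$. Then
$$(gN+N)/N\cong\mathrm{PS}\big(((gE_1+E_1)/E_1)^\sharp\big),$$
which contains some $\operatorname{c-ind}L_\chi$. By Lemma 5.4, there are a supersingular quotient of $X/N$ and an element $x\in N$ such that $gx$ has nonzero image in that quotient. Write $x=\sum r_jv_j$, where the $v_j$ are the copies of $v_\sigma$. Then $gx=\lambda\sum r_j^gv_j$, as required. $\square$

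## 6. Supercuspidal Representations

### 6.1. Generic Gluing

Fix $\Gamma=G_B$ and $\Sigma$ as in Proposition 5.5. Let $\widetilde\Gamma$ be either $\Gamma$, or a finite central extension of a group $G_S$ with $[S:B]<\infty$, containing a copy of $\Gamma$ as an open normal subgroup. After subdividing the tree if $\widetilde\Gamma$ inverts an edge, we have $\widetilde\Gamma=\widetilde K_0*_J\widetilde K_1$, with $I^1$ normal in $J$. We use the notation of Section 3.1 for this amalgam.

Let $\Omega$ be an admissible representation of $\widetilde\Gamma$ which is injective over both $\widetilde K_i$. Put $\Omega_0=\sum_ik[\widetilde K_i]\Omega^{I^1}$. For $\varphi=(\varphi_0,\varphi_1)$ in $\mathcal P=\operatorname{Aut}_J(\Omega)^2$, let $\Omega_\varphi$ be the representation in which the action of $\widetilde K_i$ is conjugated by $\varphi_i$.

The group $\mathcal P$ is profinite. The pointwise stabilizers of finite-dimensional subspaces form a basis of neighbourhoods of $1$. For fixed $r\in k[\widetilde\Gamma]$ and $v\in\Omega$, the vector $rv\in\Omega_\varphi$ is a locally constant function of $\varphi$.

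Let $\pi\subset\Omega$ be generated by a finite-dimensional $J$-stable subspace $V$. Let $\operatorname{ev}_\varphi:\operatorname{c-ind}_JV\to\Omega_\varphi$ be the natural map.

**Lemma 6.1.** *Let $\Omega'\supset\Omega_0$ be finite-dimensional and $J$-stable. Let $\mathcal B$ be a ball of sufficiently large radius, centred at $x_0$, $x_1$ or $x_{1/2}$, with stabilizer $K$. For every $K$-map $\phi:Z(\mathcal B)\to\Omega$ with image in $\Omega_0$, there is $\varphi\in\mathcal P$, trivial on $\Omega'$, such that $\operatorname{ev}_\varphi=\phi$ on $R(\mathcal B)$.*

*If the centre is a vertex, we may also arrange that $\operatorname{ev}_\varphi$ vanishes on $R(\mathcal B')$, where $\mathcal B'$ is the ball of the same radius about the other vertex.*

*Proof.* We take $\varphi_1=1$ and $\varphi_0=(1+\psi)^{\pm1}$, for a $J$-endomorphism $\psi$ which kills $\Omega'$. The map $1+\psi$ is injective on the socle, so it is bijective by admissibility.

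Suppose that $\psi$ also kills $\operatorname{ev}\widetilde X(\mathcal B(x_0,r-1))$. This space is $\widetilde K_0$-stable, so $\widetilde K_0$ acts on it as before. By induction on the radius,
$$\operatorname{ev}_\varphi=\operatorname{ev}\quad\text{on }\widetilde X(\mathcal B(x_1,r)).\tag{7}$$

First let $\mathcal B=\mathcal B(x_0,r)$; the case of $x_1$ is symmetric. Put $W=\operatorname{ev}\widetilde X(\mathcal B(x_0,r-1))$ and $W'=\operatorname{ev}\widetilde X(\mathcal B(x_{1/2},r-\frac12))$. Write $z\in R(\mathcal B)$ as $\sum\gamma z_\gamma$, with $\gamma\in\widetilde K_0/J$ and $z_\gamma\in\widetilde X(\mathcal B(x_{1/2},r-\frac12))$. The map
$$z\longmapsto\sum\gamma\otimes\operatorname{ev}(z_\gamma)\in\operatorname{Ind}_J^{\widetilde K_0}(W'/W)$$
is well defined and equivariant. An element of its kernel is a sum of relations in smaller balls.

By injectivity, $\phi$ extends to the induced module. So there is a $J$-map $\psi:W'/W\to\Omega$ with $\phi(z)=\sum\gamma\psi(\operatorname{ev}z_\gamma)$. For $r$ large we have $\Omega'\cap\pi\subset W$. We may therefore extend $\psi$ by zero on $\Omega'$, and then to all of $\Omega$. With $\varphi_0=(1+\psi)^{-1}$, formula (7) gives
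$$\operatorname{ev}_\varphi(z)=\varphi_0\sum\gamma(1+\psi)\operatorname{ev}(z_\gamma)=\varphi_0\phi(z)=\phi(z).$$
The last assertion is (7).

Now let $\mathcal B=\mathcal B(x_{1/2},r+\frac12)$, and keep the notation $W'$. Write $z=z_0+z_1$ with $z_i\in\widetilde X(\mathcal B(x_i,r))$. The map $z\mapsto\operatorname{ev}(z_0)\in\pi/W'$ is well defined and $J$-equivariant. An element of its kernel is again a sum of relations in smaller balls.

So we may choose $\psi$ killing $W'+\Omega'$, with $\psi(\operatorname{ev}z_0)=\phi(z)$. Take $\varphi_0=1+\psi$. By (7), $\operatorname{ev}_\varphi(z_1)=\operatorname{ev}(z_1)$ and $\operatorname{ev}_\varphi(z_0)=\varphi_0\operatorname{ev}(z_0)$. Hence $\operatorname{ev}_\varphi(z)=\phi(z)$. $\square$

Call $\Gamma'=G_{B'}$ *deep* if $B'$ is an open subgroup of $B$. Then $\Gamma=\Gamma'T^1_\Gamma$. For a deep $\Gamma'$, an element $g\in\Sigma\cup\{1\}$, and finitely many vectors $v,v_j,v_j'$, consider the following conditions on $\varphi$:

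1. $v\in\sum k[\Gamma']v_j$ in $\Omega_\varphi$;
2. there are $r_j\in k[\Gamma']$ with $\sum r_jv_j=0$ and $\sum r_j^gv_j'\ne0$ in $\Omega_\varphi$.

These conditions are open, and there are countably many of them. We call $\Omega_\varphi$ *generic* if each has constant truth value near $\varphi$. By Baire's theorem, the generic $\varphi$ are dense.

**Lemma 6.2.** *Let $\Omega$ be generic, and $\pi\subset\Omega$ a subrepresentation which is not finitely presented. Let $\Gamma'$ be deep, and suppose that $V=\pi^{I^1\cap\Gamma'}$ generates $\pi$ under $\Gamma'$. Then there is a ball $\mathcal B$ as in Lemma 6.1, with $Z=Z(\mathcal B)\ne0$, such that every $K$-map $\phi:Z\to\Omega$ with image in $\Omega_0$ has the following properties.*

*(a) $\phi(Z)\subset\pi$, and $\theta\phi=\phi\theta$ for all $\theta\in\operatorname{End}_{\Gamma'}(\pi)$.*

*(b) Suppose $\widetilde\Gamma=\Gamma=\Gamma'$, and let $\theta:\pi\to\pi$ be $g$-semilinear with $g\in\Sigma$. Then $\theta\phi=\phi\theta$ if $g\mathcal B=\mathcal B$, and $\theta\phi=0$ otherwise.*

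*Proof.* We treat (a) as the case $g=1$. The summand of $\operatorname{c-ind}_JV$ at an edge is the space of invariants in $\pi$ of a conjugate of $I^1\cap\Gamma'$. So $\theta$ acts on $\operatorname{c-ind}_JV$, moving edges by $g$, and it maps $R(\mathcal B)$ to $R(g\mathcal B)$. There are only finitely many maps $\theta$, since each is determined by its restriction to $V$.

Let $\pi_\varphi\subset\Omega_\varphi$ be the $\Gamma'$-span of $V$. By genericity, the following hold for $\varphi$ near $1$:

- $\pi_\varphi\cap\Omega_0=\pi\cap\Omega_0$;
- each $\theta|_V$ extends to a $g$-semilinear map $\theta_\varphi$ on $\pi_\varphi$;
- $\theta_\varphi$ agrees with $\theta$ on $\pi\cap\Omega_0$.

The group $\Gamma'$ is transitive on the edges of the undivided tree. For $\varphi$ near $1$, the action on $V$ of the stabilizer of the base edge of that tree is unchanged. So the image of $\operatorname{ev}_\varphi$ is $\pi_\varphi$, and $\operatorname{ev}_\varphi\theta=\theta_\varphi\operatorname{ev}_\varphi$.

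Choose $\Omega'$ so that all this holds when $\varphi$ is trivial on $\Omega'$. Choose a large ball with $Z(\mathcal B)\ne0$, and take $\varphi$ from Lemma 6.1. For $z\in R(\mathcal B)$ we get $\phi(z)\in\pi_\varphi\cap\Omega_0\subset\pi$, and $\theta\phi(z)=\operatorname{ev}_\varphi(\theta z)$. The latter is $\phi(\theta z)$ if $g\mathcal B=\mathcal B$. Otherwise $g$ exchanges $x_0$ and $x_1$, the centre is one of these, and $\operatorname{ev}_\varphi(\theta z)=0$. $\square$

### 6.2. Small Groups

**Theorem 6.3.** *There is an ample representation of $\Gamma$ with a unique irreducible subrepresentation $\tau$. It satisfies $\operatorname{End}_\Gamma(\tau)=k$, and $\tau^g\not\cong\tau$ for all $g\in\Sigma$.*

*Proof.* Take $\Omega$ from Proposition 5.5. Its properties persist for $\varphi$ near $1$, so we may assume that it is generic.

Let $\tau$ be an irreducible subrepresentation; one exists by admissibility. It is not finitely presented, so Lemma 6.2 applies. Choose a surjection $\mathrm{pr}:Z\to\sigma$ onto an irreducible representation of $K$. Either $\sigma$ is a weight, or $K=I$ and $\sigma$ is a character $\chi$. In the second case let $\Omega_\sigma$ be the $\chi$-eigenspace of $\Omega^{I^1}$, which contains $\Omega_{L_\chi}$.

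Apply Lemma 6.2 to the maps $\iota\circ\mathrm{pr}$, with $\iota\in\operatorname{Hom}_K(\sigma,\Omega)$. We obtain $\Omega_\sigma\subset\tau$. By Proposition 5.5(a), $\tau$ is unique.

Let $\theta$ be a $g$-semilinear automorphism of $\tau$, with $g\in\Sigma\cup\{1\}$. Since some $\iota$ is nonzero and $\theta$ is injective, we must have $g\mathcal B=\mathcal B$. Choose $z$ with $\mathrm{pr}(z)=v_\sigma$. Then
$$\theta(\iota v_\sigma)=\iota(\mathrm{pr}\,\theta z)\qquad\text{for all }\iota.$$
The left side is fixed by $I^1$, so $\mathrm{pr}\,\theta z=\lambda v_\sigma$ for some $\lambda\in k^\times$. Thus $\theta$ is the scalar $\lambda$ on $\Omega_\sigma$.

If $g=1$, this gives $\theta=\lambda$. If $g\in\Sigma\cap T^0$, it contradicts Proposition 5.5(b).

If $g\in T^0w$, then $\mathcal B$ is centred at $x_{1/2}$, so $\sigma=\chi$. Take $v$ as in Proposition 5.5(c). Both $k[K_0]v$ and $k[K_1]v=\theta(k[K_0]v)$ are irreducible. So the line $kv$ is stable under $\mathrm T_0$ and $\mathrm T_1$. Since $\Phi$ is nilpotent on $\Omega^{I^1}$, we get $\Phi v=0$, a contradiction. $\square$

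### 6.3. $L$-packets

**Theorem 6.4.** *Let $S\subset A$ be an open subgroup containing $A_0$, and let $\omega:S\times S\to C^\times$ be a continuous alternating form. There is an irreducible admissible supercuspidal $C$-representation of $\mathrm{GL}_2(D)$, with trivial central character, of type $(S,\omega)$.*

*Proof.* Take $B=A_0$ if $F$ has characteristic $0$, and $B=S\cap\nu(T^1)$ otherwise. Then $B$ is an open pro-$p$ subgroup of $S$, so $\omega$ factors through $S/B$. Let $\Sigma$ represent the nontrivial cosets of $\Gamma=G_B$ in $G$. Take $\tau\subset\Omega$ from Theorem 6.3, and fix a nonzero $v_0\in\tau^{I^1}$.

Choose a central extension of $S/B$ by a subgroup $\mu\subset k^\times$ with commutator $\omega$. Let $\widetilde\Gamma\supset\Gamma\times\mu$ be its pullback to $G_S$. A representation is *genuine* if $\mu$ acts by its inclusion in $k^\times$. Put
$$\Omega^+=\operatorname{Ind}_{\Gamma\times\mu}^{\widetilde\Gamma}\Omega=\bigoplus_{h\in\mathcal R}h\Omega,$$
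where $\mathcal R$ consists of lifts of the elements of $(\Sigma\cup\{1\})\cap G_S$. This representation is genuine and admissible, and it is injective over compact open subgroups.

Its irreducible $\Gamma$-subrepresentations are the $h\tau$, and these are pairwise nonisomorphic. So it has the following properties:

(i) it is supersingular over $\Gamma$;

(ii) for $\mathcal R'\subset\mathcal R$, the $\Gamma$-span of any nonzero $I^1$-fixed vector of $\bigoplus_{h\in\mathcal R'}h\Omega$ contains $hv_0$ for some $h\in\mathcal R'$;

(iii) a nonzero $g$-semilinear map $k[\Gamma]v_0\to\Omega^+$, with $g\in\Sigma\cup\{1\}$, exists only if $g\in G_S$, and for $g=1$ it is a scalar.

Each is a finite conjunction of open conditions on $\mathcal P$. We replace $\Omega^+$ by a nearby generic $\Omega^+_\varphi$ which retains them, with $\varphi$ trivial on $\Omega^+_0$. We keep the notation $h\Omega$ for the same subspaces.

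Put $\tau^+=k[\Gamma]v_0$. By (ii), every irreducible $\Gamma$-subrepresentation is some $h\tau^+$. Hence $\tau^+$ is irreducible. By (iii), its distinct translates are nonisomorphic. Their sum $\pi^+$ is therefore direct. By (i), it is not finitely presented.

*Step 1: $\tau^+$ is stable under $\widetilde\Gamma$.* Let $\widetilde\Gamma_1$ be its stabilizer, which is normal, and suppose that $\widetilde\Gamma_1\neq\widetilde\Gamma$. Apply Lemma 6.2 to $\pi^+$ with $\Gamma'=\Gamma$. The projections onto the summands of $\pi^+$ decompose $Z$ into pieces which are permuted by $K$. Choose a nonzero piece $Z_1$, belonging to the summand $h_1\tau^+$. Its $K$-span is induced from $K'=K\cap\widetilde\Gamma_1$.

Put $\Omega''=\bigoplus_{h\notin h_1\widetilde\Gamma_1}h\Omega$. For the original action, this is a nonzero sum of representations of $K'$ induced from $(K\cap\Gamma)\times\mu$. Since $\Omega$ is ample, it contains every genuine irreducible representation of $K'$. These lie in $k[K]\,(\Omega^+)^{I^1}\subset\Omega^+_0$, where the action of $K$ is unchanged.

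So there is a nonzero $K'$-map $Z_1\to\Omega''$ with irreducible image. Extend it to a $K$-map $\phi$ on $Z$, zero on the other orbits of pieces. By Lemma 6.2(a), applied to the projection onto $h_1\tau^+$, we have $\phi(Z_1)\subset h_1\tau^+$. By (ii), $h_1\tau^+$ contains $hv_0$ for some $h\notin h_1\widetilde\Gamma_1$. This is a contradiction.

*Step 2: $\operatorname{End}_{\Gamma'}(\tau^+)=k$ for every deep $\Gamma'$.* Since $\Gamma=\Gamma'T^1_\Gamma$, the vector $v_0$ generates $\tau^+$ under $\Gamma'$. So Lemma 6.2 applies. As in Step 1, $\Omega^+$ contains every genuine irreducible representation of $K$, so we may choose $\phi$ with irreducible image $W$.

Every $\theta\in\operatorname{End}_{\Gamma'}(\tau^+)$ preserves $W$. The group $T^1_\Gamma$ lies in a normal pro-$p$ subgroup of $K$, so it acts trivially on $W$. Hence, for $\gamma\in T^1_\Gamma$, the $\Gamma'$-map $\gamma\theta\gamma^{-1}-\theta$ kills $W$. It therefore kills $k[\Gamma']W=k[\Gamma]W=\tau^+$. So $\theta$ is $\Gamma$-linear, and it is a scalar by (iii).

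*Step 3: restriction to $G'$.* By Clifford's theorem, $\tau^+|_{\Gamma'}$ is semisimple. By Step 2, it is absolutely irreducible. Put $\tau_C=\tau^+\otimes_kC$. If $v\in\tau_C$ is fixed by an open subgroup $N\subset\Gamma$, then $G'N$ is deep and $C[G']v=C[G'N]v$. Hence $\tau_C|_{G'}$ is irreducible.

Let $\theta$ be an automorphism of $\tau_C$ which is $g$-semilinear over $G'$, with $g\in\Sigma\cup\{1\}$. Take $v\ne0$, and $N$ so small that $N$ fixes $v$ and $N^g$ fixes $\theta v$. Then $\theta$ is $g$-semilinear over $\Gamma'=G'N$. Its failure to be so over $\Gamma$ is a $C^\times$-valued character of the $p$-group $\Gamma/\Gamma'$, which is trivial. By (iii), $g\in G_S$, and $\theta$ is a scalar if $g=1$.

So the stabilizer of $\tau_C|_{G'}$ in $A$ is exactly $S$. The action of $\widetilde\Gamma$ supplies the intertwining operators, and their commutator form is $\omega$.

*Step 4: the representation of $G$.* Let $\rho$ be an irreducible $C$-representation of $\widetilde\Gamma/\Gamma$ on which $\mu$ acts by the inverse character. Then $\tau_C\otimes\rho$ is an irreducible admissible representation of $G_S$. By Clifford theory,
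$$\pi=\operatorname{Ind}_{G_S}^G(\tau_C\otimes\rho)$$
is irreducible and admissible, of type $(S,\omega)$.

By (i), $\pi$ is infinite-dimensional and $\mathcal L^0(\pi)=0$. The results of Sections 3 and 4.1 hold over $C$ with the same proofs. A principal series induced from an irreducible admissible representation has finite length ([AHHV]), so its subquotients are finitely presented by Lemma 4.2. By Proposition 3.2, $\pi$ is not one of them. $\square$

**Corollary 6.5.** *Consider the irreducible admissible supercuspidal representations of $\mathrm{GL}_2(D)$ whose restriction to $\mathrm{SL}_2(D)$ is semisimple.*

*(a) The multiplicities occurring in these restrictions are exactly the divisors of $\gcd(2d,q-1)$.*

*(b) If $F$ has characteristic $p$ and $p\mid2d$, there are multiplicity-free restrictions of length $p^n$ for every $n\ge0$.*

*(c) If $D=F$ is a proper finite extension of $\mathbb Q_2$, there is a multiplicity-free restriction of length $2q^{\lfloor(e-1)/2\rfloor}$.*

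*Proof.* (a) The form $\omega$ only sees the prime-to-$p$ part of $A$. This is $\mathbb Z/n\times\mathbb Z/n'$, where $n$ is the prime-to-$p$ part of $2d$ and $n'=\gcd(2d,q-1)$ divides $n$. So $S/\operatorname{rad}\omega\cong(\mathbb Z/m)^2$ with $m\mid n'$. Every such $m$ arises from a form on $S=A$.

(b) The pro-$p$ part of $A$ is infinite, so $A$ has open subgroups of index $p^n$. Take $\omega=1$.

(c) Take $S=A_0$. The squares have index $q^{\lfloor(e-1)/2\rfloor}$ in $(\mathfrak o/\mathfrak p^{e-1})^\times$, and the valuation contributes the factor $2$. $\square$

When $F$ has characteristic $p$ and $p\mid2d$, the group $G'$ is not open in $G$. We do not claim that the constituents in Theorem 6.4 are then admissible over $G'$. Large packets of admissible representations exist nevertheless.

**Corollary 6.6.** *Suppose that $F$ has characteristic $p$ and $p\mid2d$. For every $n$, there is an irreducible admissible supercuspidal $C$-representation of $\mathrm{SL}_2(D)$ with at least $n$ nonisomorphic conjugates under $\mathrm{GL}_2(D)$.*

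*Proof.* The group $A$ is infinite of finite exponent, so it has a finite subgroup of order at least $n$. Apply Theorem 6.3 with $B=1$, and with $\Sigma$ representing the nontrivial elements of this subgroup. The representation $\tau\otimes_k C$ is irreducible because $\operatorname{End}_{G'}(\tau)=k$. It is supercuspidal by the argument of Step 4. $\square$

### 6.4. Remarks

(1) A character $\eta$ of $A$ satisfies $\pi\otimes(\eta\circ\nu)\cong\pi$ exactly when it is trivial on $\operatorname{rad}\omega$. The type $(A,1)$ therefore gives, for every $D\ne\mathbb Q_p$, a supercuspidal representation which stays irreducible on $\mathrm{SL}_2(D)$ and has no nontrivial self-twist. For $p$ odd, this contrasts with the irreducible two-dimensional mod-$p$ Galois representations of $F$. These are all induced from the unramified quadratic extension, and so have a quadratic self-twist.

(2) Two questions remain open. If $F$ has characteristic $0$ and $p\mid2d$, we do not know which subgroups $S\not\supset A_0$ occur, because Lemma 4.5 is not available there. In the situation of Corollary 6.6, we do not know whether an irreducible admissible representation of $\mathrm{SL}_2(D)$ can have infinitely many conjugates.
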